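\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\QCo}{QCo}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\iHom}{\underline{\Hom}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cof}{\text{-cof}}
\newcommand{\inj}{\text{-inj}}

\begin{document}

\title[Derived functors and model structures]{Derived functors and model
structures on Grothendieck categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

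\begin{abstract}
We ask whether a derived functor between Grothendieck categories must
come from a model structure on chain complexes.  For a left adjoint the
answer is yes, provided its domain has generators of finite projective
dimension or products of finite cohomological dimension.  No flat,
projective, or acyclic objects are needed.  Under the same hypothesis, a
closed symmetric monoidal Grothendieck category has a flat model
structure exactly when the internal Hom into every injective object is
exact.  In general the answer is no.  We give a left adjoint that has a
derived functor but is not a Quillen functor for any model structures,
and we show that the derived tensor product of torsion abelian groups
comes from no monoidal model structure.
\end{abstract}

\maketitle

\section*{Introduction}

There are two common ways to construct the left derived functor of a
left adjoint $F$.  One is to apply $F$ to suitable resolutions.  Model
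categories organize this method: by Quillen's adjunction
theorem~\cite{quillen}, a left Quillen functor has a total left derived
functor, which is computed on cofibrant objects.  The other is to derive
the right adjoint of $F$, and to show by a representability theorem that
the result has a left adjoint.  The second method is often easier, but it
supplies no resolutions.  It is natural to ask whether they exist
anyway.

Hovey met this question in~\cite{hovey-sheaves}.  He showed that the
complexes in a Grothendieck category carry an injective model structure,
which takes care of right derived functors.  To derive tensor products
and inverse images of sheaves he built a flat model structure, under a
finiteness hypothesis.  Since those derived functors were known to exist
without the hypothesis, he raised the possibility that model categories
cannot account for all of them.

For sheaves on a ringed space, and for quasi-coherent sheaves on a
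quasi-compact semi-separated scheme, Gillespie found the missing model
structures~\cite{gillespie-sheaves,gillespie-kaplansky}.  Cisinski and
D\'eglise~\cite{cisinski-deglise} and Estrada, Gillespie and
Odaba\c{s}\i~\cite{ego} proved general theorems of the same kind.  All of
these begin with generators that are flat, or at least acyclic for the
functor to be derived.  Such generators often do not exist.  Sl\'avik and
\v{S}\v{t}ov\'{\i}\v{c}ek~\cite{slavik-stovicek} showed that a noetherian
scheme has enough flat quasi-coherent sheaves only if it is
semi-separated.  The coinvariants functor on smooth mod $p$
representations of $\Z_{p}$ has a derived functor, but no nonzero acyclic
object at all.

Our first goal is a converse to Quillen's theorem that makes no
assumption of this kind.  Throughout, the weak equivalences are to be the
quasi-isomorphisms.  Theorem~\ref{thm-criterion} gives a necessary and
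sufficient condition for a left adjoint $F\colon \A\to\B$ between
arbitrary Grothendieck categories to be a left Quillen functor for some
model structures.  We then suppose that $\A$ is finite-dimensional,
meaning that it has generators of finite projective dimension, as
in~\cite{hovey-sheaves}, or satisfies an axiom AB4*-$n$ of
Roos~\cite{roos}.  In this case we prove that $F$ is a left Quillen
functor for some model structures if and only if it has a derived functor
(Theorem~\ref{thm-converse}).  This applies to inverse images on
finite-dimensional noetherian schemes, to the mod $p$ Jacquet functor,
and to flat deformations of abelian categories.  The individual terms of
our resolutions need not be acyclic for $F$.  Their higher derived
functors cancel against each other instead.

The same method determines when a finite-dimensional closed symmetric
monoidal Grothendieck category has a flat model structure, that is, a
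monoidal model structure whose cofibrant objects are $K$-flat.  It has
one if and only if the internal Hom into every injective object is exact
(Theorem~\ref{thm-flat}).  This condition is strictly weaker than the
existence of flat generators.

The last two sections show that the possibility Hovey raised does occur.
Without a finiteness hypothesis, the converse to Quillen's theorem is
false (Theorem~\ref{thm-counter}).  For functors of two variables it is
false even in global dimension one.  The derived tensor product of
torsion abelian groups, with a unit adjoined, comes from no monoidal
model structure (Theorem~\ref{thm-torsion}).  We do not obtain a
criterion for the existence of monoidal model structures that are not
flat.

We assume familiarity with model categories as presented
in~\cite{hovey-model}, and with $K$-injective and $K$-flat
complexes~\cite{spaltenstein}.  The main tools we borrow are Smith's
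recognition theorem~\cite{beke} and Neeman's idea of turning
approximations into adjoints~\cite{neeman}.  Other sources are credited
where they are used.

\section{Purity and products}\label{sec-prelim}

In this section, we fix our conventions and prove two lemmas about
Grothendieck categories.  The first handles set-theoretic matters.  The
second is the only place where finite dimension of the category is used.

The letters $\A$ and $\B$ denote Grothendieck categories, and $G$ is a
generator of $\A$.  We write $F\colon\A\to\B$ for a left adjoint and $U$
for its right adjoint, and we apply both to complexes degreewise.
Complexes are unbounded and homologically graded, and an object is
regarded as a complex in degree $0$.  The complex $D^{n}A$ is the
identity map of $A$ in degrees $n$ and $n-1$, and $CX$ is the cone on the
identity map of $X$.  We write $\Hom(X,Y)$ for the Hom complex of abelian
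groups, and $[X,Y]=H_{0}\Hom(X,Y)$ for maps in the chain homotopy
category $K(\A)$.  A \emph{resolution} of $X$ is a quasi-isomorphism
$X'\to X$.  Unless we say otherwise, \emph{a model structure on
$\Ch(\A)$ has the quasi-isomorphisms as its weak equivalences}.  In the
injective model structure the cofibrations are the monomorphisms.

We use Smith's theorem in the following form; see~\cite[Theorem~1.7 and
Propositions~1.15 and~1.18]{beke}.

\begin{theorem}[Smith]\label{thm-smith}
Let $\cat{C}$ be a locally presentable category, and let $W$ be the class
of maps inverted by a functor that preserves filtered colimits and takes
values in a locally presentable category.  Let $I$ be a set of maps such
that $I\inj\subseteq W$ and $I\cof\cap W$ is closed under pushouts and
transfinite compositions.  Then $\cat{C}$ has a cofibrantly generated
model structure with cofibrations $I\cof$ and weak equivalences $W$.
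\end{theorem}

Call a monomorphism $i$ \emph{$F$-pure} if $Fi$ is also a monomorphism.

\begin{lemma}\label{lem-size}
\begin{enumerate}
\item[(a)] There is a set $I$ of maps in $\A$ such that $I\cof$ is the
class of $F$-pure monomorphisms.
\item[(b)] For each complex $X$ there is a set of chain maps from $X$ to
acyclic complexes such that every chain map from $X$ to an acyclic
complex factors through one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an infinite cardinal $\kappa$ such that $G^{n}$ and $FG^{n}$ have
at most $\kappa$ subobjects for each finite $n$.  Call an object
\emph{$\kappa$-generated} if it is a quotient of a sum of $\kappa$ copies
of $G$.  Let $S$ be such an object, and let $K$ be a subobject of $S$ or
of $FS$.  If $K$ is a directed union of subobjects $K_{\alpha}$, then it
is the sum of at most $\kappa$ of them.  Indeed, the ambient object is a
directed union of $\kappa$ subobjects $V_{i}$, each a quotient of some
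$G^{n}$ or $FG^{n}$.  The $K_{\alpha}\cap V_{i}$ take at most $\kappa$
values, and their sum is $K$ by the AB5 condition.  This has three
consequences.
\begin{enumerate}
\item Subobjects of $S$ are $\kappa$-generated.
\item If $Y\to S$ is an epimorphism, some $\kappa$-generated subobject of
$Y$ maps onto $S$.
\item If $S\subseteq Y$, then $S$ lies in a $\kappa$-generated $F$-pure
subobject of $Y$.
\end{enumerate}
The first two hold because every object is a directed union of quotients
of the $G^{n}$.  For the third, the kernel of $FS\to FY$ is the directed
union of the kernels of the maps $FS\to FS'$, where $S'$ runs through the
$\kappa$-generated subobjects of $Y$ containing $S$.  So it equals one of
these kernels.  Repeat the argument with $S'$ in place of $S$, and take
the union of the resulting sequence.

For part~(a), let $I$ represent the $F$-pure monomorphisms between
$\kappa$-generated objects.  The $F$-pure monomorphisms are closed under
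pushouts, transfinite compositions, and retracts, so they include
$I\cof$.  Conversely, let $A$ be a proper $F$-pure subobject of $B$.
By~(3), $B/A$ has a nonzero $\kappa$-generated $F$-pure subobject $A'/A$.
Then $A$ is $F$-pure in $A'$, and $A'$ is $F$-pure in $B$ by the five
lemma.  By~(2), $A'=A+S_{0}$ with $S_{0}$ $\kappa$-generated.  By~(1)
and~(3), $S_{0}\cap A$ lies in a $\kappa$-generated $F$-pure subobject
$T$ of $A$.  Put $S=S_{0}+T$.  Then $S\cap A=T$, so $A\to A'$ is a
pushout of $T\to S$.  This last map is $F$-pure because $T\to B$ is.
Directed unions of $F$-pure subobjects are $F$-pure, so iterating
expresses $A\to B$ as a transfinite composition of pushouts of maps of
$I$.

For part~(b), enlarge $\kappa$ so that each $X_{n}$ is
$\kappa$-generated.  Let $Z$ be acyclic.  By~(1) and~(2), a subcomplex of
$Z$ with $\kappa$-generated terms lies in another such subcomplex in
which all its cycles are boundaries.  Starting from the image of a map
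$X\to Z$ and taking a countable union, we get an acyclic subcomplex with
$\kappa$-generated terms.  Up to isomorphism these form a set.
\end{proof}

Write $R^{n}\prod$ for the right derived functors of the product.  Thus
$R^{n}\prod A_{\alpha}$ is $H_{-n}$ of the product of the $A_{\alpha}$ in
the derived category $D(\A)$.

\begin{definition}\label{defn-dim}
We call $\A$ \emph{finite-dimensional} if it has a set of generators each
of finite projective dimension, or if there is an $n>0$ such that
$R^{n}\prod$ vanishes on all families.  We call a class of objects
\emph{product-acyclic} if $R^{n}\prod$ vanishes on every family of
objects in the class, for all $n>0$.
\end{definition}

\begin{lemma}\label{lem-products}
Suppose $\A$ is finite-dimensional and $\cat{M}$ is a product-acyclic
class.  Then every product of acyclic complexes with terms in $\cat{M}$
is acyclic.
\end{lemma}

\begin{proof}
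Let the complexes be $Y^{\alpha}$, with cycles $C^{\alpha}_{n}$.  It is
enough to consider $H_{0}$.  The short exact sequences $0\to
C^{\alpha}_{n}\to Y^{\alpha}_{n}\to C^{\alpha}_{n-1}\to 0$ give
connecting maps
\[
\textstyle\prod C^{\alpha}_{0}\to R^{1}\prod C^{\alpha}_{1}\to
R^{2}\prod C^{\alpha}_{2}\to\cdots .
\]
The kernel of the first is the object of boundaries of $\prod
Y^{\alpha}$, and the others are monomorphisms because $\cat{M}$ is
product-acyclic.  So for each $n>0$, the composite $\delta_{n}$ of the
first $n$ maps has the boundaries as its kernel.  If $R^{n}\prod=0$ we
are done.  Otherwise, let $P$ be one of the generators, and choose $n>0$
with $\Ext^{n}(P,-)=0$.  The map $\delta_{n}$ is induced on $H_{0}$ by a
map from $\prod C^{\alpha}_{0}$ to the product in $D(\A)$ of the
$\Sigma^{n}C^{\alpha}_{n}$.  There are no nonzero maps from $P$ to that
product.  Hence every map $P\to\prod C^{\alpha}_{0}$ lands in the
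boundaries.
\end{proof}

\section{Resolutions without acyclic objects}\label{sec-res}

In this section, we characterize the left adjoints that can be made into
Quillen functors.  The categories $\A$ and $\B$ are arbitrary
Grothendieck categories.

\begin{definition}
A complex $N$ is \emph{$F$-trivial} if $N$ and $FN$ are both acyclic, and
a chain map is an \emph{$F$-equivalence} if its cone is $F$-trivial.  A
complex $Z$ is \emph{$F$-local} if $[N,Z]=0$ for all $F$-trivial $N$.  A
complex $Q$ is \emph{$F$-projective} if $[Q,Z]=0$ for all acyclic
$F$-local $Z$.
\end{definition}

\begin{theorem}\label{thm-criterion}
The following conditions on $F$ are equivalent.
\begin{enumerate}
\item[(a)] There is a proper cofibrantly generated model structure on
$\Ch(\A)$ that makes $F$ a left Quillen functor to the injective model
structure on $\Ch(\B)$.
\item[(b)] $F$ is a left Quillen functor for some model structures on
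$\Ch(\A)$ and $\Ch(\B)$.
\item[(c)] There is a class $\cat{Q}$ of complexes such that every
complex has a resolution by a member of $\cat{Q}$, and $F$ preserves
quasi-isomorphisms between members of $\cat{Q}$.
\item[(d)] Every product of acyclic $F$-local complexes is acyclic.
\end{enumerate}
\end{theorem}

When these conditions hold, we say that $F$ \emph{admits a model}.  The
substance of the theorem is that (d) implies (a).  We will construct
enough $F$-local complexes, use them to construct $F$-projective
resolutions, and then build a model structure from a single such
resolution.  The first step is similar to the construction of pure
derived categories; compare~\cite[Theorem~3.5]{krause}
and~\cite[Section~3]{ego}.

\begin{lemma}\label{lem-local}
Every complex $X$ has an $F$-equivalence $X\to RX$ such that $RX$ is
$F$-local and each term of $RX$ is a summand of an object $E\oplus UJ$,
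with $E$ injective in $\A$ and $J$ injective in $\B$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-size}(a) to $F\colon\Ch(\A)\to\Ch(\B)$, and let $I$
be the resulting set.  Let $W$ be the class of $F$-equivalences.  All
degreewise split monomorphisms are in $I\cof$.  So a map in $I\inj$ is a
split epimorphism whose kernel $K$ is a retract of $CK$.  It is therefore
a chain homotopy equivalence, and lies in $W$.  The class $I\cof\cap W$
consists of the maps $i$ such that $i$ and $Fi$ are monic
quasi-isomorphisms, and is closed under pushouts and transfinite
compositions.  Theorem~\ref{thm-smith} gives a model structure with weak
equivalences $W$.  Let $X\to RX$ be a fibrant replacement in it.

If $N$ is $F$-trivial, then $N\to CN$ is a trivial cofibration, so $RX$
is $F$-local.  Put $M=(RX)_{n}$, and choose embeddings $M\to E$ and
$FM\to J$ into injectives.  The resulting map $u\colon M\to E\oplus UJ$
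is an $F$-pure monomorphism, since the composite $FM\to FUJ\to J$ is
monic.  Thus $D^{n}u$ is a trivial cofibration.  Extending the evident
map $D^{n}M\to RX$ along it splits $u$.
\end{proof}

The next proof is a version of Neeman's argument that a thick subcategory
admitting approximations admits an
adjoint~\cite[Proposition~1.4]{neeman}.

\begin{proposition}\label{prop-telescope}
If every product of acyclic $F$-local complexes is acyclic, then every
complex has an $F$-projective resolution.
\end{proposition}

\begin{proof}
Let $\cat{T}$ be the Verdier quotient of $K(\A)$ by the $F$-trivial
complexes.  These are closed under sums, so $\cat{T}$ has sums and the
quotient functor preserves them~\cite[Lemma~1.5]{bokstedt-neeman}.
Homology is defined on $\cat{T}$, and $\cat{T}(X,Z)=[X,Z]$ when $Z$ is
$F$-local.

Given $X$, take maps $X\to Z_{\alpha}$ as in Lemma~\ref{lem-size}(b), and
form a triangle
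\[
X'\xrightarrow{f}X\to\textstyle\prod RZ_{\alpha}\to\Sigma X'.
\]
The product is acyclic by hypothesis, so $f$ is a homology isomorphism.
Suppose $Z$ is acyclic.  A map $X\to Z$ in $\cat{T}$ is represented by a
chain map $X\to RZ$.  This factors through some $Z_{\alpha}$, which is
isomorphic to $RZ_{\alpha}$ in $\cat{T}$.  Hence $\cat{T}(f,Z)=0$.

In the same way we find a homology isomorphism $g\colon X''\to X'$ with
$\cat{T}(g,Z)=0$ for all acyclic $Z$.  The cone of $fg$ is acyclic, so
the map from $X$ to this cone is killed by $f$.  Therefore $f=fgh$ for
some $h\colon X'\to X''$ in $\cat{T}$.  Put $e=gh$.  Then $fe=f$, so $e$
is the identity on homology, and $\cat{T}(e,Z)=0$ for all acyclic $Z$.

Let $Q$ be the homotopy colimit in $\cat{T}$ of the sequence
$X'\xrightarrow{e}X'\xrightarrow{e}\cdots$.  That is, $Q$ is the cone of
the endomorphism $1-s$ of $\bigoplus_{i\geq 0}X'$, where $s$ maps each
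summand to the next by $e$.  Since $fe=f$, the map $f$ extends to a map
$Q\to X$, and this is a homology isomorphism.  For acyclic $Z$ the map
$\cat{T}(1-s,Z)$ is the identity, so $\cat{T}(Q,Z)=0$.  Finally,
represent $Q\to X$ by chain maps $Q\leftarrow Q'\to X$, the first of
which is an $F$-equivalence.  Then $Q'\to X$ is the resolution we want.
\end{proof}

Given a set $\cat{S}$ of complexes, let $I(\cat{S})$ be the set of maps
$\Sigma^{n}S\to C\Sigma^{n}S$ for $S\in\cat{S}$ and $n\in\Z$.  Up to
isomorphism these are the maps $S\otimes_{\Z}i$, where $i$ is a
generating cofibration of the projective model structure on $\Ch(\Z)$.
They are the generating cofibrations used in~\cite{christensen-hovey},
except that we allow complexes in place of objects.

\begin{proposition}\label{prop-model}
Suppose $\cat{S}$ contains $D^{1}G$ and a resolution $Q$ of $G$.  Then
$I(\cat{S})$ generates the cofibrations of a proper cofibrantly generated
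model structure on $\Ch(\A)$.  Every cofibration is a degreewise split
monomorphism.  Every cofibrant complex is a retract of a transfinite
degreewise split extension of shifts of members of $\cat{S}$.
\end{proposition}

\begin{proof}
If $p\in I(\cat{S})\inj$, then $\Hom(Q,p)$ is a trivial fibration in
$\Ch(\Z)$ by adjointness.  So the cone $Z$ of $p$ has
$[\Sigma^{n}Q,Z]=0$ for all $n$.  It follows that every chain map
$\Sigma^{n}G\to Z$ is zero on homology.  Hence $Z$ is acyclic and $p$ is
a quasi-isomorphism.  The last two assertions follow from the small
object argument.  Monic quasi-isomorphisms are closed under pushouts and
transfinite compositions, so Theorem~\ref{thm-smith} applies.  The maps
$0\to D^{n}G$ are trivial cofibrations, so fibrations are epimorphisms.
Since cofibrations are monomorphisms, properness follows from the long
exact homology sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-criterion}]
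Clearly (a) implies (b).  If (b) holds, the cofibrant complexes
satisfy~(c), by Ken Brown's lemma.

Assume (c).  We claim that every $Q\in\cat{Q}$ is $F$-projective.  Let
$\varphi\colon Q\to Z$ be a chain map with $Z$ acyclic and $F$-local.
Resolving the homotopy fiber of $\varphi$ by some $Q'\in\cat{Q}$, we get
a quasi-isomorphism $s\colon Q'\to Q$ with $\varphi s$ null-homotopic.
By~(c), $s$ is an $F$-equivalence, so $[s,Z]$ is bijective and $\varphi$
is null-homotopic.  This proves the claim.  Now let $P$ be a product of
acyclic $F$-local complexes.  By the claim, a resolution of $P$ by a
member of $\cat{Q}$ is null-homotopic.  So $P$ is acyclic, and (d) holds.

Assume (d).  Choose an $F$-projective resolution $Q$ of $G$ by
Proposition~\ref{prop-telescope}, and apply Proposition~\ref{prop-model}
to $\cat{S}=\{Q,D^{1}G\}$.  Let $Z$ be acyclic and $F$-local.  The
functor $\Hom(-,Z)$ takes a transfinite degreewise split extension of
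shifts of members of $\cat{S}$ to the limit of a continuous tower of
trivial fibrations in $\Ch(\Z)$ starting from $0$.  Hence every cofibrant
complex is $F$-projective.  If $N$ is cofibrant and acyclic, the
$F$-equivalence $N\to RN$ is therefore null-homotopic, and so $FN$ is
acyclic.  As cofibrations are degreewise split, $F$ takes cofibrations to
monomorphisms and trivial cofibrations to monomorphisms with acyclic
cokernel.  This is~(a).
\end{proof}

\section{A converse to Quillen's theorem}\label{sec-converse}

In this section, we show that in finite dimension the existence of a
derived functor already forces the existence of a model.

The total right derived functor $RU\colon D(\B)\to D(\A)$ always exists,
and is computed by $K$-injective resolutions.  We call $F$
\emph{derivable} if $RU$ has a left adjoint.  By theorems of
Maltsiniotis~\cite{maltsiniotis} and Rodr\'{\i}guez
Gonz\'alez~\cite[Theorem~3.1]{rodriguez}, this holds exactly when $F$ has
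an absolute total left derived functor, which is then that left adjoint.

\begin{theorem}\label{thm-converse}
Let $F\colon\A\to\B$ be a left adjoint between Grothendieck categories,
with right adjoint $U$.  Suppose either that $\A$ is finite-dimensional,
or that $U$ takes some injective cogenerator of $\B$ to an object of
finite injective dimension.  Then the following are equivalent.
\begin{enumerate}
\item[(a)] $F$ admits a model.
\item[(b)] $F$ is derivable.
\item[(c)] The class of objects $UJ$, for $J$ injective in $\B$, is
product-acyclic.
\end{enumerate}
\end{theorem}

For the second case we need a construction that will be used again in
Section~\ref{sec-torsion}.  Let $Y$ be a complex, and suppose given
epimorphisms $\pi_{n}\colon P^{n}\to Y_{n}$.  They define an epimorphism
from the contractible complex $P=\bigoplus D^{n}P^{n}$ to $Y$, which is
$(\pi_{n},d\pi_{n+1})$ in degree $n$.  Let $K$ be its kernel, and let
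$TY$ be the cone of $K\to P$.  Then $TY\to Y$ is a resolution, and in
each degree it factors through $P\to Y$.

\begin{proof}[Proof of Theorem~\ref{thm-converse}]
Quillen's theorem says that (a) implies (b).  If (b) holds, $RU$
preserves products.  The product of injectives $J_{\alpha}$ in $D(\B)$ is
the injective object $\prod J_{\alpha}$.  So the product of the
$UJ_{\alpha}$ in $D(\A)$ has homology only in degree $0$, which is~(c).

Assume (c), and suppose first that $\A$ is finite-dimensional.  The
summands of the objects $E\oplus UJ$ in Lemma~\ref{lem-local} form a
product-acyclic class.  Let $Z_{\alpha}$ be acyclic $F$-local complexes.
Each $Z_{\alpha}\to RZ_{\alpha}$ is a chain homotopy equivalence, since
its cone is both $F$-trivial and $F$-local.  So $\prod Z_{\alpha}$ is
chain homotopy equivalent to $\prod RZ_{\alpha}$, which is acyclic by
Lemma~\ref{lem-products}.  Theorem~\ref{thm-criterion} gives~(a).

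Now suppose instead that $J$ is an injective cogenerator and that $M=UJ$
has injective dimension at most $d$.  Write $E^{i}=\Ext^{i}(-,M)$.  We
claim that each object $X$ receives an epimorphism $\pi$ with
$E^{i}\pi=0$ for all $i>0$.  The elements of the groups $E^{i}X$ for
$1\leq i\leq d$ define a map from $X$ to a product $V$, taken in $D(\A)$,
of copies of the $\Sigma^{i}M$.  By~(c), $H_{0}V=0$.  Take $V$ to be
$K$-injective.  Our map is then represented by a map from $X$ to the
$0$-cycles of $V$, onto which $V_{1}$ maps.  The projection $\pi\colon
X\times_{V_{0}}V_{1}\to X$ is an epimorphism whose composite with $X\to
V$ is null-homotopic.  This proves the claim.

Form $TY$ using such epimorphisms, and apply the functors $E^{i}$
degreewise.  For $i>0$ we get short exact sequences of complexes
\[
0\to E^{i}P\to E^{i}K\to E^{i+1}Y\to 0,
\]
in which $E^{i}P$ is contractible.  Thus $E^{i}(TY)$ is acyclic whenever
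$E^{i+1}Y$ is.  Let $\cat{Q}$ be the class of complexes $Q$ such that
$E^{i}Q$ is acyclic for all $i>0$.  Since $E^{i}=0$ for $i>d$, the
resolution $T^{d}Y$ of $Y$ lies in $\cat{Q}$.

The class $\cat{Q}$ is closed under cones.  So to verify
Theorem~\ref{thm-criterion}(c), it remains to show that $FQ$ is acyclic
when $Q\in\cat{Q}$ is.  Let $M\to L$ be a finite injective resolution.
Then $\Hom(Q,L)$ is acyclic.  Truncating this double complex in the $L$
direction gives a finite filtration whose layers are quasi-isomorphic to
shifts of the $E^{i}Q$.  Hence $E^{0}Q=\B(FQ,J)$ is acyclic, and so $FQ$
is acyclic.
\end{proof}

Here is the simplest example.  Let $k$ be a field, let $\cat{N}$ be the
category of $k[t]$-modules on which $t$ is locally nilpotent, and let
$FX=X/tX$.  In characteristic $p$, this is the coinvariants functor on
smooth representations of $\Z_{p}$.  The object $Uk=k$ has an injective
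resolution $E\xrightarrow{t}E$, where $E=k[t,t^{-1}]/k[t]$.
Condition~(c) holds because $t$ is surjective on every injective object.
The group $\Ext^{1}(X,k)$ is dual to the kernel $X[t]$ of $t$, so no
nonzero object is acyclic for $F$.  Nevertheless, the proof above
resolves every complex by a complex $Q$ with $Q[t]$ acyclic.  For $k$
itself one can take the two-term complex $k\xrightarrow{t}k[t]/(t^{2})$.

\begin{corollary}\label{cor-examples}
Each of the following functors admits a model.
\begin{enumerate}
\item[(a)] The inverse image $f^{*}\colon\QCo(X)\to\QCo(Y)$, where
$f\colon Y\to X$ is a map of noetherian schemes and $X$ has finite Krull
dimension.
\item[(b)] The Jacquet functor of a parabolic subgroup, on the smooth
representations over a field of characteristic $p$ of a connected
reductive group over a finite extension of $\mathbb{Q}_{p}$.
\item[(c)] The functor $X\mapsto X/\mathfrak{a}X$ from $\A$ to its
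subcategory of objects killed by $\mathfrak{a}$.  Here $\mathfrak{a}$ is
an ideal in a commutative noetherian ring $\Lambda$, and $\A$ is a
finite-dimensional $\Lambda$-linear Grothendieck category that is flat in
the sense of~\cite{lowen-vdb}.
\end{enumerate}
\end{corollary}

\begin{proof}
For~(a), Positselski~\cite{positselski} proved that $\QCo(X)$ satisfies
AB4*-$n$ for some $n$.  On a noetherian scheme, $D(\QCo(X))$ is
equivalent to the derived category of complexes of
$\cat{O}_{X}$-modules with quasi-coherent homology, compatibly with
$Rf_{*}$~\cite{stacks}.  So $Rf_{*}$ has a left adjoint.

For~(b), the representations compactly induced from the trivial
representation of a torsion-free compact open subgroup are generators.
They have finite projective dimension, because such subgroups have finite
cohomological dimension by the theorem of Lazard and Serre~\cite{serre}.
The right adjoint of the Jacquet functor is parabolic induction, and
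Heyer~\cite{heyer} proved that its derived functor has a left adjoint.

In~(c), flatness means that the $\A$-valued functor $\Hom_{\Lambda}(-,E)$
is exact on finitely generated $\Lambda$-modules for each injective $E$.
Every injective of the subcategory is a summand of some
$\Hom_{\Lambda}(\Lambda/\mathfrak{a},E)$.  If $L$ is a resolution of
$\Lambda/\mathfrak{a}$ by finitely generated free modules, this object
has the injective resolution $\Hom_{\Lambda}(L,E)$ in $\A$.  A product of
such resolutions is again of this form, so
Theorem~\ref{thm-converse}(c) holds.
\end{proof}

\section{The flat model structure}\label{sec-flat}

In this section, $\A$ is a closed symmetric monoidal Grothendieck
category with internal Hom $\iHom$.  Recall that a complex $Q$ is
\emph{$K$-flat} if $Q\otimes N$ is acyclic for all acyclic $N$.  A
\emph{flat model structure} on $\Ch(\A)$ is a monoidal model structure in
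which every cofibrant complex is $K$-flat.

\begin{theorem}\label{thm-flat}
If $\A$ is finite-dimensional, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Ch(\A)$ has a flat model structure.
\item[(b)] Every complex has a $K$-flat resolution.
\item[(c)] The functor $\iHom(-,J)$ is exact for every injective $J$.
\end{enumerate}
In this case the model structure can be chosen to be proper and
cofibrantly generated, to have cofibrant unit, and to satisfy the monoid
axiom.
\end{theorem}

Fix an injective cogenerator $J$, and write $X^{+}=\iHom(X,J)$.  For
complexes $X$ and $N$ we have
\begin{equation}\label{eq-dual}
[X,N^{+}]\cong\A(H_{0}(X\otimes N),J).
\end{equation}
The following lemma connects condition~(c) with products.

\begin{lemma}\label{lem-dual}
If $X\mapsto X^{+}$ is exact, the class of objects $X^{+}$ is
product-acyclic.
\end{lemma}

\begin{proof}
Let $M_{\alpha}=X_{\alpha}^{+}$, and choose injective resolutions
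$M_{\alpha}\to L_{\alpha}$.  The natural map $M_{\alpha}\to
M_{\alpha}^{++}$ has a retraction, namely the dual of $X_{\alpha}\to
X_{\alpha}^{++}$.  The map $M_{\alpha}^{++}\to L_{\alpha}^{++}$ is a
quasi-isomorphism, so the retraction extends to a chain map
$L_{\alpha}^{++}\to L_{\alpha}$.  The composite $L_{\alpha}\to
L_{\alpha}^{++}\to L_{\alpha}$ extends the identity of $M_{\alpha}$, so
it is chain homotopic to the identity.  Thus $\prod L_{\alpha}$ is a
retract in $K(\A)$ of $\prod L_{\alpha}^{++}=(\bigoplus
L_{\alpha}^{+})^{+}$.  The latter has homology only in degree $0$, since
sums and duals are exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-flat}]
Clearly (a) implies (b).  Assume~(b), and let $N$ be acyclic.
By~\eqref{eq-dual}, a $K$-flat resolution of $N^{+}$ is null-homotopic,
so $N^{+}$ is acyclic.  The same argument works for any injective in
place of $J$, giving~(c).

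Assume~(c).  Let $V$ be the sum of all the quotients of the objects
$G^{n}$, and put $F=V\otimes -$.  Its right adjoint takes a power of $J$
to the dual of a sum of copies of $V$.  Every injective is a summand of a
power of $J$.  So $F$ admits a model, by Lemma~\ref{lem-dual} and
Theorem~\ref{thm-converse}.  By Theorem~\ref{thm-criterion} and
Proposition~\ref{prop-telescope}, $G$ has an $F$-projective resolution
$Q$.

We claim that $Q$ is $K$-flat.  Suppose $X$ is $F$-trivial.  Every object
is a directed union of quotients of the $G^{n}$, so $X\otimes N$ is
acyclic for every object $N$.  It is then acyclic for every bounded
complex $N$, and, by taking directed unions, for every complex $N$.
By~\eqref{eq-dual}, each $N^{+}$ is therefore $F$-local.  If $N$ is
acyclic, so is $N^{+}$, and hence $[Q,N^{+}]=0$.
Applying~\eqref{eq-dual} to all the shifts of $N$ proves the claim.

Now apply Proposition~\ref{prop-model} to the set $\cat{S}$ of finite
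tensor products of copies of $Q$ and $D^{1}G$, including the unit.  These
complexes are $K$-flat, and therefore so is every cofibrant complex.  The
pushout product of $S\otimes_{\Z}i$ and $S'\otimes_{\Z}i'$ is $(S\otimes
S')\otimes_{\Z}(i\mathbin{\Box}i')$.  This is a cofibration because
$i\mathbin{\Box}i'$ is one in $\Ch(\Z)$.  It follows that
$f\mathbin{\Box}g$ is a cofibration for all cofibrations $f$ and
$g$~\cite[Lemma~4.2.4]{hovey-model}.  Its cokernel is the tensor product
of the cokernels of $f$ and $g$.  Both are $K$-flat, so
$f\mathbin{\Box}g$ is trivial if $f$ or $g$ is.

Finally, let $f$ be a trivial cofibration with cokernel $N$, and let $X$
be any complex.  If $X'$ is a cofibrant replacement of $X$, then
$N\otimes X$ is quasi-isomorphic to $N\otimes X'$, which is acyclic.  As
$f$ is degreewise split, $f\otimes X$ is a monic quasi-isomorphism.  The
monoid axiom follows.
\end{proof}

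For quasi-coherent sheaves on a quasi-compact quasi-separated scheme,
condition~(c) is equivalent to the existence of a flat
generator~\cite{slavik-stovicek}.  In general it is weaker.  To see this,
let $\cat{V}$ be the category of $k$-vector spaces, let $\cat{P}$ be the
category of linear maps $\varphi\colon Y'\to Y$, and let $\cat{N}$ be as
in Section~\ref{sec-converse}.  Define a pairing
$\cat{N}\times\cat{P}\to\cat{V}$ by the exact sequence
\[
0\to X[t]\otimes\ker\varphi\to X\otimes Y'
\xrightarrow{(t\otimes 1,\,1\otimes\varphi)}
X\otimes(Y'\oplus Y)\to\langle X,\varphi\rangle\to 0 .
\]
Make $\cat{V}\times\cat{N}\times\cat{P}\times\cat{V}$ closed symmetric
monoidal as follows.  The first factor acts by scalars, the middle two
factors pair into the last, and all other products are zero.  This
category has global dimension one.  By the exact sequence, a complex is
$K$-flat if its middle components $X$ and $\varphi$ have $X[t]$ and
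$\ker\varphi$ acyclic.  So $K$-flat resolutions exist, by the example in
Section~\ref{sec-converse} and by projective resolutions in $\cat{P}$.
On the other hand, $\langle X,-\rangle$ takes the inclusion of $0\to k$
in $k\xrightarrow{1}k$ to $-t\colon X\to X$.  Every flat object therefore
has $X=0$, and the flat objects do not generate.

\section{A derived functor with no model}\label{sec-counter}

In this section, we show that Theorem~\ref{thm-converse} needs a
finiteness hypothesis.

\begin{theorem}\label{thm-counter}
There is a Grothendieck category $\A$ and a derivable left adjoint from
$\A$ to vector spaces over $\mathbb{F}_{2}$ that admits no model.
\end{theorem}

Let $k=\mathbb{F}_{2}$, and let $\Gamma=C\times C'$ be a product of two
groups of order $2$.  Then $H^{*}(\Gamma;k)=k[\xi,\eta]$, where $\xi$ is
inflated from $C'$ and $\eta$ from $C$.  Let $P_{m}$ be the $m$th syzygy
in a free resolution of the $k\Gamma$-module $P_{0}=k$.  The class $\xi$
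is represented by a map $P_{1}\to P_{0}$, which lifts to maps $P_{m+1}\to
P_{m}$.  For $n>0$ we have $\Ext^{n}_{\Gamma}(P_{m},k)=H^{m+n}(\Gamma;k)$,
and these maps induce multiplication by $\xi$.  Since $\xi$ restricts to
zero on $C$, they induce zero on $\Ext^{n}_{C}(P_{m},-)$ for $n>0$.

Define a left exact functor on $k\Gamma$-modules by
\[
\Phi X=\colim_{m}\Hom_{\Gamma}(P_{m},X).
\]
Let $\A$ be the category of triples $(V,X,\alpha)$, where $V$ is a vector
space, $X$ is a $k\Gamma$-module, and $\alpha\colon V\to\Phi X$ is a
linear map.  Kernels and colimits are computed in $V$ and $X$ separately.
The triple $(0,k\Gamma,0)$ and the triples $(k,P_{m},\alpha_{m})$, where
$\alpha_{m}(1)$ is the class of the identity of $P_{m}$, are generators.
So $\A$ is a Grothendieck category.  The exact functor
$j^{*}(V,X,\alpha)=X$ has right adjoint $j_{*}X=(\Phi X,X,1)$.

Let $F(V,X,\alpha)$ be the vector space of $C$-coinvariants of $X$.  Its
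right adjoint is $UW=j_{*}cW$, where $cW$ is the $k\Gamma$-module
coinduced from the trivial $C$-module $W$.

\begin{proof}[Proof of Theorem~\ref{thm-counter}]
Let $W$ be a complex of vector spaces, and let $cW\to L$ be a
$K$-injective resolution.  We claim that $\Phi cW\to\Phi L$ is a
quasi-isomorphism.  We may assume that $W$ has zero differential, and it
suffices to consider $H_{0}$.  There the map is
\[
\colim_{m}\Hom_{C}(P_{m},W_{0})\to
\colim_{m}\prod_{n\geq 0}\Ext^{n}_{C}(P_{m},W_{n}).
\]
It is an isomorphism, because the transition maps vanish on all the
factors with $n>0$.  It follows that $RU\cong Rj_{*}\circ c$.  This has
the left adjoint $k\otimes^{L}_{kC}j^{*}(-)$, so $F$ is derivable.

We now show that condition~(d) of Theorem~\ref{thm-criterion} fails.  Let
$J$ be the periodic injective resolution of $k$ over $kC'$, regarded as a
complex of $k\Gamma$-modules.  Its nonzero terms are all $ck$, and its
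nonzero modules of cycles are all $k$.  Let $L$ be an injective
resolution of $k$ over $k\Gamma$, let $J\to L$ extend the identity of
$k$, and let $Z$ be the cone of $j_{*}J\to j_{*}L$.  By the claim above,
$ck$ is acyclic for $\Phi$.  So $J$ computes the right derived functors
of $\Phi$ on $k$, and $Z$ is acyclic.

Each term of $Z$ is a finite sum of copies of $Uk$ and injective objects,
and so is $F$-local.  Moreover $Z$ is bounded above, so it is the limit
of its bounded brutal truncations along degreewise split epimorphisms.
For $F$-trivial $N$, the complex $\Hom(N,Z)$ is then the limit of a tower
of surjections of acyclic complexes of abelian groups.  Hence $Z$ is
$F$-local.

Suppose that $\prod_{n>0}\Sigma^{n}Z$ were acyclic.  Since $j_{*}$
preserves products, the map
\[
\colim_{m}\prod_{n>0}[P_{m},\Sigma^{n}J]\to
\colim_{m}\prod_{n>0}\Ext^{n}_{\Gamma}(P_{m},k)
\]
would be surjective.  Consider the element $(\eta^{n})_{n}$ on the right,
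at stage $m=0$.  For some $m$, each class $\xi^{m}\eta^{n}$ would come
from a chain map $P_{m}\to\Sigma^{n}J$.  Such a map factors through the
inclusion of cycles $k\to\Sigma^{n}J$, which represents $\xi^{n}$.  So
$\xi^{m}\eta^{n}$ would be divisible by $\xi^{n}$ for all $n$.  This is
false for $n>m$.
\end{proof}

\section{Torsion abelian groups}\label{sec-torsion}

In this section, we show that Theorem~\ref{thm-converse} has no analogue
for functors of two variables, even in a very familiar category.  The
tensor product of torsion abelian groups has no unit, so we adjoin one.
Let $\A$ be the category of $\Z/2$-graded abelian groups whose odd part
is torsion, with the usual tensor product of graded groups.  This is a
locally noetherian closed symmetric monoidal Grothendieck category of
global dimension one.

The injectives of $\A$ are its divisible objects, and complexes of these
are $K$-injective both in $\A$ and among all graded groups.  So $D(\A)$
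is the full subcategory of the derived category of $\Z/2$-graded groups
on the complexes whose odd homology is torsion.  It is closed under the
ordinary derived tensor product $\otimes^{L}$ over $\Z$, and is thus a
symmetric monoidal triangulated category.

\begin{theorem}\label{thm-torsion}
\begin{enumerate}
\item[(a)] The functor $\otimes^{L}$ is the left derived functor of the
tensor product of $\A$ in the sense of Deligne~\cite[1.2]{deligne}.  That
is, for all $X$, $Y$ and $Z$, the natural map
\[
\colim D(\A)(X'\otimes Y',Z)\to D(\A)(X\otimes^{L}Y,Z)
\]
is bijective, where $X'$ and $Y'$ run through the resolutions of $X$ and
$Y$ in $K(\A)$.
\item[(b)] No model structure on $\Ch(\A)$ satisfies the pushout product
axiom.
\end{enumerate}
\end{theorem}

The obstruction comes from permuting the factors of a tensor power.  It
was suggested by Kaledin's construction of Witt vectors from the Tate
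cohomology of tensor powers~\cite{kaledin}.  Fix a prime $p$, and let $K$
be the complex $\Z\xrightarrow{p}\Z$ in degrees $1$ and $0$.  Let
$\Gamma$ be a group of order $n=p^{r}$.  Index the factors of $K^{\otimes
n}$ by $\Gamma$, and let $\Gamma$ permute them by translation, with the
usual signs.  The inclusion $u\colon\Z\to K^{\otimes n}$ of the degree
$0$ part is equivariant.

\begin{lemma}\label{lem-witt}
If $a$ is an integer and $au=0$ in $D(\Z\Gamma)$, then $n$ divides $a$.
\end{lemma}

\begin{proof}
The complex $K^{\otimes n}$ is the exterior algebra on $\Z\Gamma$, with
differential $p\iota$, where
\[
\iota(g_{1}\wedge\dots\wedge g_{i})=\sum_{l}(-1)^{l-1}
g_{1}\wedge\dots\wedge\widehat{g_{l}}\wedge\dots\wedge g_{i}.
\]
Let $B$ be the augmented bar complex over $\Z_{(p)}$, truncated at degree
$n$.  Thus $B_{i}=\Z_{(p)}[\Gamma^{i}]$ for $0\leq i\leq n$, with the
diagonal action, and the differential $\partial$ is the alternating sum
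of the maps omitting one entry.  Put
\[
A_{i}(g_{1}\wedge\dots\wedge g_{i})=
\sum_{\sigma}\sgn(\sigma)\,(g_{\sigma(1)},\dots,g_{\sigma(i)}).
\]
Each of the $i$ signed terms of $\partial$ contributes $A_{i-1}\iota$ to
$\partial A_{i}$, so $\partial A_{i}=iA_{i-1}\iota$.  Since $p^{i}/i!$
lies in $\Z_{(p)}$, the maps $(p^{i}/i!)A_{i}$ define an equivariant
chain map $K^{\otimes n}\to B$.  In degree $0$ it is the inclusion of
$\Z$ in $B_{0}=\Z_{(p)}$.

It follows that the composite $\Z\xrightarrow{a}B_{0}\to B$ is zero in
$D(\Z\Gamma)$.  So $a\colon\Z\to B_{0}$ factors through the map
$L=\Sigma^{-1}(B/B_{0})\to B_{0}$, which is the augmentation of
$L_{0}=\Z_{(p)}\Gamma$ up to sign.  Now $L$ is a bounded complex of free
$\Z_{(p)}\Gamma$-modules, and these have no higher cohomology.  Hence
$D(\Z\Gamma)(\Z,L)=H_{0}(L^{\Gamma})$.  Therefore $a$ is the augmentation
of an invariant element of $\Z_{(p)}\Gamma$, and so $a\in n\Z_{(p)}$.
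\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-torsion}]
For complexes $X$ and $Y$, let $\Tor(X,Y)$ be the direct sum total
complex of the groups $\Tor^{\Z}_{1}(X_{i},Y_{j})$.  Write $X$
functorially as a quotient $X^{0}/X^{1}$ of complexes of free graded
abelian groups.  The exact sequence
\[
0\to\Tor(X,Y)\to X^{1}\otimes Y\to X^{0}\otimes Y\to X\otimes Y\to 0
\]
gives a natural triangle
\begin{equation}\label{eq-tor}
\Sigma\Tor(X,Y)\to X\otimes^{L}Y\to X\otimes Y\to\Sigma^{2}\Tor(X,Y).
\end{equation}

For a homogeneous element $x\in X_{i}$, let $C_{x}$ be $\Z/a^{2}$ if $x$
has finite order $a$, and $\Z$ otherwise.  Give it the parity of $x$, and
map it onto the subgroup generated by $x$.  The epimorphisms
$\bigoplus_{x}C_{x}\to X_{i}$ in $\A$ define a resolution $TX\to X$, as
in Section~\ref{sec-converse}.  We have
$\Tor_{1}(\Z/a,\Z/b)=(a\Z\cap b\Z)/ab\Z$, compatibly with quotient maps,
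and $a^{2}\Z\cap b^{2}\Z\subseteq ab\Z$.  Hence the chain map
\[
\Tor(TX,TY)\to\Tor(X,Y)
\]
is zero, for all $X$ and $Y$.  Now apply $D(\A)(-,Z)$ to the
triangles~\eqref{eq-tor} for $X'$ and $Y'$, and take the filtered
colimit.  The terms involving $\Tor$ vanish, which proves~(a).

For~(b), suppose there is such a model structure.  Then a tensor product
of cofibrant complexes is cofibrant, and the tensor product preserves
quasi-isomorphisms between pairs of cofibrant complexes.  Let $X$ and $Y$
be cofibrant, and let $X'$ and $Y'$ be cofibrant replacements of $TX$ and
$TY$.  The map $\Tor(X',Y')\to\Tor(X,Y)$ is zero, and it is a
quasi-isomorphism by~\eqref{eq-tor}.  So $\Tor(X,Y)$ is acyclic, and
$X\otimes^{L}Y\to X\otimes Y$ is an isomorphism in $D(\A)$.

Let $Q$ be a cofibrant replacement of the odd object $\Z/p$.  Choose an
odd cycle $x\in Q_{0}$ generating $H_{0}Q$, and an element $y\in Q_{1}$
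with $dy=px$.  These define a quasi-isomorphism $K\to Q$ of complexes of
abelian groups.  By the previous paragraph and induction, $K^{\otimes
n}\to Q^{\otimes n}$ is a quasi-isomorphism for every $n$, and it
commutes with permutations of the factors.  Since $x$ is odd, it has
finite order $a$.  Then $a\,x^{\otimes n}=0$, so $au=0$ in $D(\Z\Gamma)$
for every finite $p$-group $\Gamma$.  By Lemma~\ref{lem-witt}, every
power of $p$ divides $a$.  This is a contradiction.
\end{proof}

The argument depends on the cohomology of finite groups, so it says
nothing about categories that are linear over a field of characteristic
zero.  We do not know whether part~(b) remains true when $\Z$ is replaced
by $\mathbb{Q}[t]$.

\end{document}
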